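\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\N{{\mathbb N}}
\def\Exp{{\mathbb E}}
\def\col{{\rm col}}
\def\supp{{\rm supp}\,}
\def\Proj{{\rm Proj}}
\def\concf{{\mathcal Q}}

\begin{document}

\title{The smallest singular value of random rectangular matrices
via vertices of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\delta>1$, $\beta>0$ and $N\ge\delta n$. Consider an $N\times n$ random matrix $A$
with i.i.d.\ entries whose law gives mass at most $1-\beta$ to every closed interval of length $2$.
K.~Tikhomirov proved that ${\mathbb P}\{s_n(A+B)\le u\sqrt N\}\le\exp(-vN)$ for every
non-random $B$ and $N\ge N_0$, where $u,v,N_0>0$ depend only on $\beta$ and $\delta$.
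We give a short proof of this theorem which uses neither $\varepsilon$-nets nor truncation
and does not need the entries to be identically distributed.
The only result quoted is the classical Kolmogorov--Rogozin inequality.
\end{abstract}

\section{Introduction}

For an $N\times n$ matrix $A$ with $N\ge n$, let $s_n(A):=\min_{y\in S^{n-1}}\|Ay\|$
be its smallest singular value. When $A$ is random, the usual way to bound $s_n(A)$ from below
is to estimate $\|Ay\|$ on an $\varepsilon$-net and then pass to the whole sphere using the
operator norm of $A$. For subgaussian entries this method was developed by A.~Litvak, A.~Pajor,
M.~Rudelson and N.~Tomczak-Jaegermann \cite{LPRT} and by M.~Rudelson and R.~Vershynin \cite{RV_RECT}.

For heavy-tailed entries the operator norm is too large for this purpose.
More efficient nets were constructed by E.~Rebrova and K.~Tikhomirov \cite{RT},
by O.~Gu\'edon, A.~Litvak and K.~Tatarko \cite{GLT} and by G.~Livshyts \cite{Liv},
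in each case under some moment assumption.
V.~Koltchinskii and S.~Mendelson \cite{KM} used empirical processes, and in particular the
VC dimension, in place of nets. Their bound under a small ball hypothesis requires the
aspect ratio $N/n$ to be sufficiently large.

The result we are concerned with is due to K.~Tikhomirov \cite{T}. It allows any fixed aspect
ratio greater than $1$ and an arbitrary non-random shift, and it restricts the law of the entries
only through {\it the concentration function}
$$\concf(\xi,\alpha)=\sup_{\lambda\in\R}\P\{|\xi-\lambda|\le\alpha\},\quad\alpha\ge0.$$
In \cite{T} the entries are i.i.d. We state the theorem for independent entries,
since our proof is the same in that case.

\begin{theor}\label{main}
Given $\beta>0$ and $\delta>1$, one can find $u,v>0$ and $N_0\in\N$, depending on these two
numbers only, such that the following holds. Suppose that $N\ge\max(N_0,\delta n)$, $\alpha>0$,
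and $A=(a_{ij})$ is an $N\times n$ random matrix with independent entries satisfying
$\concf(a_{ij},\alpha)\le1-\beta$ for all $i,j$. Then
$$\P\bigl\{s_n(A+B)\le\alpha u\sqrt N\bigr\}\le\exp(-vN)$$
for every non-random $N\times n$ matrix $B$.
\end{theor}

The proof in \cite{T} splits the sphere into three sets, and the matrix into a bounded part and
a remainder, at a level found by a dyadic pigeonhole argument. It then decouples the two parts
by conditioning, runs a modified net argument twice, and relies on the small ball theorem for
projections from \cite{RV_SMALLBALL}. Y.~Han \cite{Han} later adapted this argument to entries
with power-law tails. We are not aware of an essentially different proof in the literature.

Our proof has two elements. The main one (Lemma~\ref{vertex} and Proposition~\ref{flat}) treats
all unit vectors with small coordinates at once. Such a vector is not approximated. It is
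replaced by a vertex of a polytope, and this vertex is determined by at most $n$ rows of the
matrix, so the other rows are independent of it. Taking a union bound over the few samples that
determine a solution, and testing the solution on the remaining samples, is a well-known device
in other fields. It appears in the sample compression schemes of N.~Littlestone and M.~Warmuth
\cite{LW}, in the random sampling method of K.~Clarkson and P.~Shor \cite{CS}, and in the work of
G.~Calafiore and M.~Campi on random convex programs \cite{CC}, \cite{C}. What seems to be new is
its application to Theorem~\ref{main}.

The second element (Proposition~\ref{peaky}) treats vectors with a large coordinate. Here we
follow \cite{T} in reducing the question to the distance between a column and the span of the
other columns, but we estimate that distance by a short induction (Lemma~\ref{projection}).
The lemma is a quantitative form of A.~Odlyzko's bound \cite{O} for the probability of falling
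into a subspace. Its inductive step, which splits off the projection of one coordinate vector,
also occurs in \cite[Section~6]{RV_SMALLBALL}.

\section{Preliminaries}

We write $[N]=\{1,\dots,N\}$. The Euclidean and the maximum norms are $\|\cdot\|$ and
$\|\cdot\|_\infty$, the standard basis vectors are $e_i$, the orthogonal projection onto a
subspace $E$ is $\Proj_E$, and the $j$-th column of a matrix $D$ is $\col_j(D)$.
From now on $\delta>1$, $N\ge\delta n$ and $0<\beta\le1$ (for $\beta>1$ the theorem is vacuous).
We set
$$\kappa:=1-1/\delta,\qquad\mbox{so that}\qquad N-n\ge\kappa N.$$
Throughout, $U=(u_{ij})$ is an $N\times n$ random matrix with independent entries such that
\begin{equation}\label{assumption}
\concf(u_{ij},1)\le1-\beta\quad\mbox{for all }i,j.
\end{equation}

We begin with the deterministic statement that takes the place of the net argument.
For an $N\times n$ matrix $D$, let $\widehat D$ be $D$ with the $n\times n$ identity matrix
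appended below it, so that $\widehat Dx=(Dx,x)\in\R^{N+n}$.
A {\it pattern} is a vector $\sigma\in\{-1,0,1\}^{N+n}$ with exactly $n$ non-zero coordinates.
Let $x_\sigma(D)$ be the solution of the $n\times n$ linear system
$$(\widehat Dx)_i=\sigma_i,\quad i\in\supp\sigma,$$
if this system is non-singular, and let $x_\sigma(D)=0$ otherwise.
Thus $x_\sigma(D)$ is a Borel function of those rows of $D$ whose indices lie in $\supp\sigma$.

\begin{lemma}[Passing to a vertex]\label{vertex}
Let $k=(N-n)/2$, let $D$ be an $N\times n$ matrix, and let $z\in\R^n$ satisfy
$\|z\|_\infty\le1$ and $\|Dz\|\le\sqrt k$. Then there are a pattern $\sigma$ and a set
$I\subset[N]\setminus\supp\sigma$ with $|I|\ge k$ such that $x=x_\sigma(D)$ satisfies
$$\|x\|\ge\|z\|,\qquad\|x\|_\infty\le1,\qquad|(Dx)_i|\le1\;\mbox{ for all }i\in I.$$
\end{lemma}
\begin{proof}
Since $\|Dz\|^2\le k$, the set $G=\{i\in[N]:\,|(Dz)_i|\le1\}$ has at least $N-k=n+k$ elements.
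The bounded polytope
$$K=\bigl\{x\in\R^n:\,\|x\|_\infty\le1\mbox{ and }|(Dx)_i|\le1\mbox{ for all }i\in G\bigr\}$$
contains $z$ and is the convex hull of its vertices, so it has a vertex $x$ with
$\|x\|\ge\|z\|$. Every constraint defining $K$ has the form $\pm(\widehat Dx)_i\le1$, and at a
vertex some $n$ linearly independent constraints hold with equality. Hence $x=x_\sigma(D)$ for a
pattern $\sigma$. Take $I=G\setminus\supp\sigma$. Then $|I|\ge|G|-n\ge k$.
\end{proof}

Next, we recall the Kolmogorov--Rogozin inequality.

\begin{theor}[\cite{Rogozin}]\label{rogozin}
There is a universal constant $C_{\ref{rogozin}}>0$ such that, for any independent real random
variables $\xi_1,\dots,\xi_m$ and any numbers $0<h_1,\dots,h_m\le h$,
$$\concf\Bigl(\sum_{j=1}^m\xi_j,h\Bigr)\le
C_{\ref{rogozin}}\,h\Bigl(\sum_{j=1}^m\bigl(1-\concf(\xi_j,h_j)\bigr)h_j^2\Bigr)^{-1/2}.$$
\end{theor}

Let $x\in\R^n$ be a fixed non-zero vector with $\|x\|_\infty\le1$. Applying the theorem with
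$\xi_j=u_{ij}x_j$, $h_j=|x_j|$ and $h=1$, over the indices $j$ with $x_j\ne0$, we get
\begin{equation}\label{one row}
\P\bigl\{|(Ux)_i|\le1\bigr\}\le\frac{C_{\ref{rogozin}}}{\sqrt\beta\,\|x\|},\quad i\in[N].
\end{equation}
This is all we need to know about the rows of $U$. For the columns we use the following estimate.

\begin{lemma}\label{projection}
Let $X$ be a random vector in $\R^N$ with independent coordinates satisfying
$\concf(X_i,1)\le1-\beta$. Then for every non-random subspace $E\subset\R^N$ of dimension $d$,
$$\Exp\exp\bigl(-\|\Proj_EX\|^2\bigr)\le\exp\Bigl(-\frac{\beta d^2}{4N}\Bigr).$$
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $d\ge1$. Since
$\sum_i\|\Proj_Ee_i\|^2=d$, there is $i$ with $\|\Proj_Ee_i\|^2\ge d/N$. Put
$f=\Proj_Ee_i/\|\Proj_Ee_i\|$ and $F=E\cap f^\perp=E\cap e_i^\perp$. Then $\dim F=d-1$,
$f_i^2=\|\Proj_Ee_i\|^2\ge d/N$, and
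$$\|\Proj_EX\|^2=\langle f,X\rangle^2+\|\Proj_FX\|^2.$$
Condition on all coordinates of $X$ other than $X_i$. This fixes $\Proj_FX$, because
$e_i\perp F$. Moreover, $\langle f,X\rangle=f_i(X_i-\lambda)$ for a fixed $\lambda$, so
$\langle f,X\rangle^2\ge d/N$ with conditional probability at least $\beta$. The conditional
expectation of $\exp(-\langle f,X\rangle^2)$ is therefore at most
$$1-\beta\bigl(1-e^{-d/N}\bigr)\le1-\frac{\beta d}{2N}\le\exp\Bigl(-\frac{\beta d}{2N}\Bigr).$$
It remains to apply the induction hypothesis to $F$ and to note that $2d+(d-1)^2\ge d^2$.
\end{proof}

Following \cite{T}, let $S_p^{n-1}(\theta)=\{y\in S^{n-1}:\,\|y\|_\infty\ge\theta\}$ be the set
of {\it $\theta$-peaky} vectors.

\begin{prop}[Peaky vectors]\label{peaky}
Let $w=\beta\kappa^2/8$. Then for every $\theta>0$,
$$\P\bigl\{\|Uy\|\le\theta\sqrt{wN}\mbox{ for some }y\in S_p^{n-1}(\theta)\bigr\}\le n\exp(-wN).$$
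\end{prop}
\begin{proof}
Let $E_j$ be the orthogonal complement of the span of all columns of $U$ except the $j$-th, and
let $\rho_j=\|\Proj_{E_j}\col_j(U)\|$. The subspace $E_j$ has dimension at least $\kappa N$.
Conditioning on the other columns and using Markov's inequality and Lemma~\ref{projection},
we obtain
$$\P\{\rho_j^2\le wN\}\le e^{wN}\,\Exp e^{-\rho_j^2}\le e^{wN-\beta\kappa^2N/4}=e^{-wN}.$$
For all $y$ and $j$ we have $\|Uy\|\ge\|\Proj_{E_j}Uy\|=|y_j|\rho_j$. So the event in the
statement forces $\rho_j^2\le wN$ for at least one of the $n$ indices $j$.
\end{proof}

The idea for the remaining vectors is as follows. If $\|y\|_\infty<\theta$ and $\|Uy\|$ is small,
Lemma~\ref{vertex} turns $y/\theta$ into a vector $x_\sigma(U)$ of length at least $1/\theta$ on
which $\kappa N/2$ rows, not used in its definition, are small. By \eqref{one row}, each of these
rows costs a factor of order $\theta$ in probability. The number of cases to consider is at most
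$18^N$ whatever the value of $\theta$, so the union bound succeeds once $\theta$ is small.

\section{The union bound over the vertices $x_\sigma(U)$}

\begin{prop}[Non-peaky vectors]\label{flat}
Let $\theta_{\ref{flat}}=\sqrt\beta\,e^{-8/\kappa}/C_{\ref{rogozin}}$. Then
$$\P\bigl\{\|Uy\|\le\theta_{\ref{flat}}\sqrt{\kappa N/2}\mbox{ for some }
y\in S^{n-1}\setminus S_p^{n-1}(\theta_{\ref{flat}})\bigr\}\le\exp(-N).$$
\end{prop}
\begin{proof}
Write $\theta=\theta_{\ref{flat}}$ and $k=(N-n)/2\ge\kappa N/2$. For a non-random pattern
$\sigma$ and a non-random set $I\subset[N]\setminus\supp\sigma$ with $|I|\ge k$, let
$\mathcal E_{\sigma,I}$ be the event that $x=x_\sigma(U)$ satisfies
\begin{equation}\label{event}
\|x\|\ge1/\theta,\qquad\|x\|_\infty\le1,\qquad|(Ux)_i|\le1\;\mbox{ for all }i\in I.
\end{equation}
By Lemma~\ref{vertex} with $z=y/\theta$, the event in the statement is contained in the union of
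the events $\mathcal E_{\sigma,I}$. There are at most $3^{N+n}2^N\le18^N\le e^{3N}$ of them.

Fix $\sigma$ and $I$, and condition on the rows of $U$ with indices outside $I$. Since $I$ is
disjoint from $\supp\sigma$, this fixes $x=x_\sigma(U)$, while the rows with indices in $I$ remain
independent and keep their distributions. If $x$ violates one of the first two conditions in
\eqref{event}, the conditional probability of $\mathcal E_{\sigma,I}$ is zero. Otherwise, by
\eqref{one row}, it is at most
$$\bigl(C_{\ref{rogozin}}\theta/\sqrt\beta\bigr)^{|I|}=e^{-8|I|/\kappa}\le e^{-4N}.$$
Hence $\P(\mathcal E_{\sigma,I})\le e^{-4N}$, and summing over $(\sigma,I)$ gives the result.
\end{proof}

\section{Decomposition of $S^{n-1}$ and proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Adding a constant to a random variable does not change its concentration function, so the matrix
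$U=(A+B)/\alpha$ has independent entries satisfying \eqref{assumption}.
With $w=\beta\kappa^2/8$, set $u=\theta_{\ref{flat}}\sqrt w$ and $v=w/2$, and choose $N_0$ so
that $N\le e^{vN}$ for all $N\ge N_0$. These numbers depend only on $\beta$ and $\delta$.

Apply Proposition~\ref{peaky} to $S_p^{n-1}(\theta_{\ref{flat}})$ and Proposition~\ref{flat} to
the rest of the sphere. Since $w\le\kappa/2\le1$ and $n+1\le N$, we get
$$\P\bigl\{s_n(U)\le u\sqrt N\bigr\}\le ne^{-wN}+e^{-N}\le Ne^{-wN}\le e^{-vN}.$$
As $s_n(A+B)=\alpha s_n(U)$, the theorem follows.
\end{proof}

\begin{rem}
The proof gives $u=c\,\beta\kappa e^{-8/\kappa}$ and $v=\beta\kappa^2/16$, where $c>0$ is a
universal constant. The factor $e^{-8/\kappa}$ comes from the crude count of the pairs
$(\sigma,I)$. The theorem of \cite{T} does not specify how the constants depend on $\delta$, and
we have not tried to obtain a good dependence as $\delta\to1$.
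\end{rem}

\end{document}
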